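\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Query Complexity of\\ Learning Axis-Aligned Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points in $\R^d$ are labeled by $k$ boxes. Black, Mazumdar, Saha and So (2026) showed that recovering all labels takes $\Theta(kd\log(1+n/kd))$ label queries, and found the optimal trade-off between queries and rounds. This note gives a short, self-contained proof of their theorem. The upper bounds follow from the mean of a geometric random variable. The lower bounds follow from running the learner against an oracle that guesses its answers, and applying the AM--GM inequality. We also reprove their two companion theorems, on disjoint boxes and on decision trees. There, the simpler argument gives a stronger result: $O(k^4(d+\log n))$ deterministic queries suffice for any $k$ disjoint boxes. An additive bound was previously known only for decision trees, with exponential dependence on $k$.
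\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns exact learning of boxes from label queries. A learner is given a set $X\subset\R^d$ of $n$ points and must output a hidden labeling $f\colon X\to[k]$. It may ask for $f(x)$ at any $x\in X$. It is promised that $f$ is a \emph{$k$-box partition}: $f^{-1}(y)=X\cap B_y$ for closed axis-aligned boxes $B_1,\dots,B_k$, some of which may miss $X$. Black, Mazumdar, Saha and So \cite{BMSS} distinguish three nested classes.
\begin{itemize}
\item \textbf{General box partitions.} The boxes may intersect outside $X$.
\item \textbf{Disjoint box partitions.} No two boxes intersect.
\item \textbf{Decision trees.} The labels are the $k$ leaves of a binary tree whose internal nodes each compare one coordinate with a threshold. In a \emph{decision list}, the internal nodes form a path.
\end{itemize}
The \emph{query complexity} of a class is the least worst-case expected number of queries of a randomized learner that succeeds with probability at least $2/3$ on every instance. An \emph{$r$-round} learner submits its queries in at most $r$ batches. Our algorithms never err, so all of our bounds also hold for zero-error learning.

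\subsection{Main Results}

Our main goal is a simpler proof of the following theorem. Throughout, we write
\[\rho=1+\frac{n}{kd}.\]

\begin{theorem}[General Boxes; Theorem 1.1 of \cite{BMSS}]\label{thm:general}
Let $n\ge k\ge2$ and $d\ge1$. For general $k$-box partitions of $n$ points in $\R^d$:
\begin{itemize}
\item The query complexity is $\Theta(kd\log\rho)$, and $\lceil\log\rho\rceil\le1+\log\rho$ rounds suffice to attain it.
\item For every integer $1\le r\le\log\rho$, the $r$-round query complexity is $\Theta(rkd\,\rho^{1/r})$.
\end{itemize}
\end{theorem}

Section~\ref{sec:general} contains the entire proof. It invokes no results beyond Markov's inequality and AM--GM. The later sections prove the next two statements, which contain Theorems 1.2 and 1.3 of \cite{BMSS}. In both, the bound $O(k^4(d+\log n))$ is new.

\begin{theorem}[Disjoint Boxes]\label{thm:disjoint}
Let $n,k,d\ge2$. Disjoint $k$-box partitions can be learned deterministically with $O(k^4(d+\log n))$ queries. Their query complexity is also
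\[O\left(\min\left\{n,\ kd\log\rho,\ \frac{k^3d\log n}{\log(kd)}\right\}\right),\]
and it is $\Omega(kd\log\rho)$ when $k\ge2^{\Omega(d)}$.
\end{theorem}

\begin{theorem}[Decision Trees]\label{thm:trees}
Let $k,d\ge2$ and $n\ge d(k-1)$. Decision trees with $k$ leaves can be learned deterministically with $O(k^4(d+\log n))$ queries. For decision lists, $O(k^2(d+\log n))$ deterministic queries suffice, and the query complexity is $\Omega(k(d+\log(n/k)))$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Class} & \textbf{Bound in \cite{BMSS}} & \textbf{Bound here}\\
\midrule
General boxes & $\Theta(kd\log\rho)$ & the same\\
Disjoint boxes, $k\ge2^{\Omega(d)}$ & $\Theta(kd\log\rho)$ & the same\\
Disjoint boxes, $k=O(1)$ & $O(d\log n/\log d)$ & $\Theta(d+\log n)$\\
Decision trees & $2^{O(k)}(d+\log n)$ & $O(k^4(d+\log n))$\\
\bottomrule
\end{tabular}
\caption{Comparison of query bounds, for $n\ge 2kd$.}
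\end{table}

\subsection{Technical Overview}

\paragraph{General box partitions.}
The upper bounds in \cite{BMSS} come from two analyses. The sequential algorithm is treated by backwards analysis and Jensen's inequality. The batched algorithm is treated by a coverage lemma for random subsets of a fixed size. Like that lemma, we count the points lying beyond each face of each sampled bounding box. However, we sample every point independently. Each count is then at most a geometric random variable, and a single computation gives both upper bounds.

The larger saving is in the lower bounds. The argument of \cite{BMSS} embeds $\Theta(kd)$ threshold problems, imports a theorem on the randomized $r$-round complexity of one threshold, and multiplies by the number of copies. The multiplication is a direct-sum statement, which is not spelled out there. We keep the embedding and need neither the imported theorem nor the direct sum. A batch of $a$ queries to one threshold has only $a+1$ possible answers. Hence an oracle that merely guesses has a fair chance of imitating any given labeling, provided that the learner asks few queries. These chances sum to at most one, and this single inequality gives both lower bounds.

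\paragraph{Disjoint box partitions.}
For the lower bound we use the hypercube construction of \cite{BMSS}. Its coherent orderings are replaced by the identity $w^\top Aw=0$ for a skew-symmetric matrix $A$. For the upper bound we run the Halving algorithm and look for mistakes among the extreme points of the predicted classes. If a point predicted to be $y$ turns out to be $z$, then no direction in which class $y$ has just passed its test can separate $y$ from $z$. So a long search for a mistake pays for itself by excluding many directions.

\paragraph{Decision trees.}
The leaves of a tree are disjoint boxes, so the recursive tree learner of \cite{BMSS} is no longer needed.

\subsection{Open Questions}

Theorems~\ref{thm:disjoint} and~\ref{thm:trees} make progress on both questions raised in \cite{BMSS}. Disjoint boxes are now settled for constant $k$, and the dependence on $k$ for trees is polynomial. The best exponent $c$ in a bound $O(k^c(d+\log n))$ remains unknown. For both classes it lies between $1$ and $4$.

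\subsection{Related Work}

The closest work is \cite{BMSS}. The hard point sets below are theirs up to small changes, as is the reduction from decision lists to stumps.

Our learner for general boxes is a batched form of CAL \cite{CAL}. Repeatedly sampling and discarding the inferred points is a standard scheme \cite{KLMZ,BCLP,BHYY}. Bounding the leftover points by a waiting time is an idea familiar from Karger, Klein and Tarjan \cite{KKT}; see also the sampling lemma of \cite{GW}. Randomized search in rounds for a single threshold is analyzed in \cite{BPR}. Our guessing oracle adapts the usual probabilistic proof of Kraft's inequality.

The Halving algorithm is classical \cite{Lit}. Its use with label queries, including the saving of a logarithmic factor, is due to Moshkov \cite{Mos} and Heged\"us \cite{Heg}. The $O(d+\log n)$ bound for $k=2$ is due to \cite{BLMSS}, whose algorithm also charges each query either to shrinking the problem or to excluding a direction. Our use of $w^\top Aw=0$ mirrors uniqueness arguments for monotone linear complementarity problems \cite{CPS}.

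\paragraph{Notation.}
We write $\log$ for $\log_2$. A \emph{direction} is one of the $2d$ vectors $\pm e_1,\dots,\pm e_d$. The \emph{bounding box} of a finite set is the smallest box containing it, and is empty if the set is empty. Learners never repeat a query; they reuse the earlier answer.

\section{General Box Partitions}\label{sec:general}

This section proves Theorem~\ref{thm:general}, beginning with the upper bounds.

\subsection{Learning by Independent Sampling}

\begin{theorem}\label{thm:upper}
For every $r\ge1$, some $r$-round algorithm learns every $k$-box partition without error, using at most $2rkd\,\rho^{1/r}$ queries in expectation.
\end{theorem}

\begin{proof}
Let $p_j=\rho^{j/r-1}$ and $U_0=X$. In round $j=1,\dots,r$:
\begin{enumerate}
\item Query each point of $U_{j-1}$ independently with probability $p_j$.
\item For each $y$, assign label $y$ to all points in the bounding box of the queries just answered $y$. Let $U_j$ be the set of points still unlabeled.
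\end{enumerate}
The bounding box in step 2 lies in $B_y$, so all assigned labels are correct. Since $p_r=1$, every point is labeled in the end.

We claim that $\E|U_j|\le2kd/p_j$. For $j=0$ this says $n\le2kd\rho$. For $j\ge1$, condition on $U_{j-1}$. For each label $y$ and direction $u$, list the points of $U_{j-1}\cap B_y$ by decreasing $\ip ux$, breaking ties arbitrarily. A point of $U_j$ lies outside the bounding box for its label, so in one of these $2kd$ lists it precedes all queried points. In any one list, the expected number of such points is at most $\sum_{i\ge1}(1-p_j)^i\le1/p_j$. This proves the claim.

Round $j$ therefore makes $p_j\,\E|U_{j-1}|\le2kd\,p_j/p_{j-1}=2kd\,\rho^{1/r}$ queries in expectation.
\end{proof}

Now take $r=\lceil\log\rho\rceil$. If $\rho\ge2$, the expected cost is at most $4kd\lceil\log\rho\rceil\le8kd\log\rho$. If $\rho<2$, the single round costs $n=kd(\rho-1)\le kd\log\rho$. This gives all the upper bounds in Theorem~\ref{thm:general}.

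\subsection{Matching Lower Bound}

\begin{definition}
Consider $C\ge1$ disjoint oriented open segments in $\R^d$, each with a first label and a different second label. Given a finite set $X$ on the segments, cut each segment at a point outside $X$. Give the points before the cut the segment's first label, and those after it the second. We call the result a \emph{threshold labeling}. A class \emph{contains $C$ thresholds} if, for some such segments, it includes every threshold labeling of every such $X$.
\end{definition}

\begin{lemma}[Guessing oracle]\label{lem:guess}
Suppose that a class contains $C$ thresholds, and let $1<\lambda\le1+n/(2C)$. Then its query complexity on $n$ points is at least $(C\ln\lambda)/60$. For $1\le r\le\log\lambda$, its $r$-round query complexity is at least $rC\lambda^{1/r}/150$.
\end{lemma}

\begin{proof}
Spread $n$ points over the segments as evenly as possible, and let $N\ge2$ be the number of threshold labelings. Then $N\ge\lambda^C$: if $n\ge C$, each segment has at least $n/(2C)$ points, and otherwise $N=2^n\ge e^{n/2}\ge\lambda^C$.

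Take an $r$-round learner with worst-case expected cost $Q$. (A learner with no round limit is an $n$-round learner.) Put $q=15Q$. By Markov's inequality, on each threshold labeling it succeeds within $q$ queries with probability at least $\frac23-\frac1{15}=\frac35$.

Run the learner against the following oracle. Whenever a batch has $a$ points on a segment, the oracle picks one of the $a+1$ ways to cut these points, uniformly and independently, and answers accordingly. If the answers ever fit no threshold labeling, we stop the run with no output.

Fix a threshold labeling $f$, and fix coins with which the learner succeeds on $f$ within $q$ queries. Say that this run makes $a_{j,c}$ queries to segment $c$ in round $j$. The guessing oracle reproduces all of its answers with probability
\[\prod_{j=1}^r\prod_{c=1}^C\frac1{1+a_{j,c}}\ \ge\ \Big(1+\frac q{rC}\Big)^{-rC},\]
by AM--GM. Thus, against the guessing oracle, each of the $N$ labelings is output with probability at least $\frac35(1+\frac q{rC})^{-rC}$. These probabilities sum to at most one, so
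\begin{equation}\label{eq:key}
\Big(1+\frac q{rC}\Big)^{rC}\ \ge\ \frac35N .
\end{equation}

Both bounds follow from \eqref{eq:key}. Its left side is at most $e^q$, and its right side is at least $N^{1/4}$ because $N\ge2$. Hence $q\ge(C\ln\lambda)/4$. Taking $rC$-th roots instead gives $1+q/(rC)\ge\frac35\lambda^{1/r}$. If $r\le\log\lambda$, then $1\le\frac12\lambda^{1/r}$, and hence $q\ge rC\lambda^{1/r}/10$.
\end{proof}

\begin{lemma}[The embedding of \cite{BMSS}]\label{lem:embed}
General $k$-box partitions in $\R^d$ contain $C$ thresholds for some $kd/9\le C\le kd/2$.
\end{lemma}

\begin{proof}
We first use two boxes inside $[0,1]^d$. If $d=1$, take the segment $(0,1)$ and the boxes $[0,\tau]$ and $[\tau,1]$. If $d\ge2$, take the segments $\{te_{2j-1}+(1-t)e_{2j}:0<t<1\}$ for $1\le j\le\lfloor d/2\rfloor$. Given cuts at $t=\tau_j$, let
\[B=\{x\in[0,1]^d: x_{2j-1}\le\tau_j\text{ for all }j\},\qquad
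B'=\{x\in[0,1]^d: x_{2j}\le1-\tau_j\text{ for all }j\}.\]
A point of segment $j$ lies in $B$ exactly when $t\le\tau_j$, and in $B'$ exactly when $t\ge\tau_j$, as required.

Place $\lfloor k/2\rfloor$ copies of this construction in disjoint cubes, each with its own two labels. If $k$ is odd, put the last box far away. We obtain $C=\lfloor k/2\rfloor\max\{1,\lfloor d/2\rfloor\}$, which is in the stated range.
\end{proof}

Since $C\le kd/2$, Lemma~\ref{lem:guess} applies with $\lambda=\rho$. Since $C\ge kd/9$, it gives the lower bounds $\Omega(kd\log\rho)$ and $\Omega(rkd\,\rho^{1/r})$. The proof of Theorem~\ref{thm:general} is complete. \qed

\section{Disjoint Box Partitions}\label{sec:disjoint}

We turn to Theorem~\ref{thm:disjoint}. The upper bound $n$ is trivial, and $O(kd\log\rho)$ was proved above. The remaining claims follow from Theorems~\ref{thm:cube} and~\ref{thm:halving}.

\subsection[Lower Bound in the Large-k Regime]{Lower Bound in the Large-$k$ Regime}

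\begin{theorem}\label{thm:cube}
Let $L=\min\{d,\lfloor\log k\rfloor\}$. Disjoint $k$-box partitions have query complexity $\Omega(kL\log\rho)$. This is $\Omega(kd\log\rho)$ when $k\ge2^{\Omega(d)}$.
\end{theorem}

\begin{proof}
We first work in $\R^L$, with one label for each vertex of $\{0,1\}^L$ and one segment for each edge. Let $A$ be the skew-symmetric $L\times L$ matrix with $A_{ij}=2^{i+j}$ for $i<j$. For a vertex $v$ and a coordinate $i$, define the open interval
\[I(v,i)=\big((Av)_i,\ (Av)_i+1\big).\]
As $A_{ii}=0$, it depends only on the edge leaving $v$ along coordinate $i$. Choose $M$ so that all these intervals lie in $(-M,M)$. The segment of that edge consists of the points with $x_i\in I(v,i)$ and $x_j=(2v_j-1)M$ for $j\ne i$, oriented by increasing $x_i$. Its labels are the endpoints of the edge, and the one with $i$th bit $0$ comes first.

Given one cut $\tau(v,i)\in I(v,i)$ per edge, let
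\[B_v=\{x\in[-M,M]^L:\ x_i<\tau(v,i)\text{ whenever }v_i=0,\ \ x_i>\tau(v,i)\text{ whenever }v_i=1\}.\]
The two parts of each segment lie in the boxes of its two labels. Since $X$ is finite, the boxes can be shrunk slightly to closed ones.

It remains to check that $B_v\cap B_{v'}=\emptyset$ for $v\ne v'$. If the vertices are adjacent, their common cut separates the boxes. Otherwise $w=v'-v$ has at least two nonzero entries. For each $i$ with $w_i\ne0$, the integer $w_i(Aw)_i$ is then a nonempty signed sum of distinct powers of two, so it is nonzero. These integers add up to $w^\top Aw=0$, so one of them is at least $1$. Exchanging $v$ and $v'$ if necessary, we have $v_i=0$, $v'_i=1$ and $(Av')_i\ge(Av)_i+1$. Thus $\tau(v,i)<\tau(v',i)$, and coordinate $i$ separates the boxes.

Taking $\lfloor k/2^L\rfloor$ disjoint translates in $\R^d$, with any unused boxes far away, gives $C=\lfloor k/2^L\rfloor L2^{L-1}$ thresholds. As $kL/4\le C\le kd/2$, Lemma~\ref{lem:guess} with $\lambda=\rho$ finishes the proof.
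\end{proof}

\subsection[An Additive Upper Bound for the Small-k Regime]{An Additive Upper Bound for the Small-$k$ Regime}

\begin{theorem}\label{thm:halving}
Let $n,k,d\ge2$. Disjoint $k$-box partitions can be learned deterministically with $O(k^4(d+\log n))$ queries, and also with $O(k^3d\log n/\log(kd))$ queries.
\end{theorem}

\begin{proof}
Two disjoint boxes have disjoint projections on some axis. So for each ordered pair of labels $y\ne z$ there is a \emph{separating} direction $u$, meaning that $\ip ux<\ip u{x'}$ whenever $f(x)=y$ and $f(x')=z$. In particular, some axis-aligned halfspace contains class $y$ and misses class $z$. Such halfspaces cut out at most $2d(n+1)$ subsets of $X$, and one subset per pair determines $f$. Hence the set $F$ of disjoint $k$-box partitions of $X$ satisfies
\[\log|F|\le k^2\log\big(2d(n+1)\big).\]

\paragraph{The algorithm.}
Let $V\subseteq F$ be the set of partitions consistent with the answers so far. Call $u$ \emph{excluded} for $(y,z)$ once we have queried points $x,x'$ with $f(x)=y$, $f(x')=z$ and $\ip ux\ge\ip u{x'}$. A separating direction is never excluded. Repeat the following phase.
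\begin{enumerate}
\item For each $x\in X$, let $h(x)$ be a most common label of $x$ in $V$. For each nonempty class $h^{-1}(y)$ and direction $u$, let $m(y,u)$ be a point of that class maximizing $\ip ux$.
\item For each ordered pair $(y,z)$, list the directions not yet excluded for it.
\item In step $t=1,\dots,2d$, go through all pairs $(y,z)$ and query $m(y,u)$, where $u$ is the $t$th entry of the pair's list. Skip the pair if this entry or point does not exist. End the phase after the first step that finds a \emph{mistake}, that is, a point where $f\ne h$.
\item If no step finds a mistake, output $h$.
\end{enumerate}
A step makes at most $k^2$ queries, and a phase makes at most $2kd$.

\paragraph{Correctness.}
Suppose that $h(x)=y$ and $f(x)=z\ne y$ for some $x$. For every direction $u$ we have $\ip u{m(y,u)}\ge\ip ux$. If $u$ is separating for $(y,z)$, this forces $f(m(y,u))\ne y$. So the list of $(y,z)$ has an entry that reveals a mistake, and a wrong $h$ is never output.

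\paragraph{Query complexity.}
Suppose that a phase ends at step $t$ with a mistake $x$, where $h(x)=y$ and $f(x)=z$. At $x$, the label $z$ was no more common than $y$, so $|V|$ drops by at least half. Hence at most $\log|F|$ phases find a mistake.

The revealing entry in the list of $(y,z)$ has position at least $t$. For each of the first $t-1$ entries $u$ of that list, the point $m(y,u)$ has been queried and has label $y$. Together with $x$, it now excludes $u$ for $(y,z)$. So the phase produces $t-1$ new exclusions, and there can be at most $2dk^2$ exclusions in total. Adding the final phase, the number of queries is at most
\[k^2\big(\log|F|+2dk^2\big)+2kd=O\big(k^4(d+\log n)\big).\]

\paragraph{The second bound.}
If $n<kd$, query every point, since then $n=O(kd\log n/\log(kd))$. Otherwise let $\varepsilon=(kd)^{-1/2}$. Before each phase, as long as there is a point at which no label has the support of more than $(1-\varepsilon)|V|$ members of $V$, query such a point. Each such query multiplies $|V|$ by at most $1-\varepsilon$, and each mistake now multiplies $|V|$ by at most $\varepsilon$. The number of queries is therefore at most
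\[\frac{\ln|F|}{\varepsilon}+2kd\left(1+\frac{\ln|F|}{\ln(1/\varepsilon)}\right)=O\left(\frac{k^3d\log n}{\log(kd)}\right).\qedhere\]
\end{proof}

\section{Decision Trees}

We finish with Theorem~\ref{thm:trees}. The classes of a decision tree have disjoint bounding boxes, so the bound for trees is a special case of Theorem~\ref{thm:halving}. Only decision lists remain.

\subsection{Decision List Learner}

We follow the reduction in \cite{BMSS}, using the case $k=2$ of Theorem~\ref{thm:halving} as the stump learner. Let $R$ be the set of unlabeled points. A \emph{sweep} does the following for each label $y$. Run the stump learner on $R$ for the indicator of $f(x)=y$, abandoning it if $V$ becomes empty or its $O(d+\log n)$ budget runs out. If it returns a nonempty set $S$, query an extreme point of $S$ in each of the $2d$ directions. If all these points have label $y$, so does all of $S$, which lies in their bounding box. In that case label $S$ and remove it from $R$.

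Among the labels present in $R$ when a sweep starts, consider the one that comes first in the decision list. Its class is cut out of $R$, and out of every subset of $R$, by one halfspace. The sweep therefore removes this class entirely. So $k$ sweeps suffice, at a total cost of $O(k^2(d+\log n))$.

\subsection{Lower Bound}

Decision lists contain $k-1$ thresholds. Take the segments $(y,y+1)$ of the first axis, for $y\in[k-1]$, with labels $y$ and $y+1$, and let the $y$th rule be ``output $y$ if $x_1\le\tau_y$.'' Lemma~\ref{lem:guess} with $\lambda=1+n/(2k)$ gives $\Omega(k\log(n/k))$.

For $\Omega(kd)$ we use the standard star argument (see \cite{HY}). Take the $d(k-1)$ points $(2y,\dots,2y)+e_i$ with $y\in[k-1]$ and $i\in[d]$. Pad to $n$ points with points whose coordinates all exceed $2k$. Let $f_0$ be the list whose $y$th rule is ``output $y$ if $x_1\le2y+1$,'' with default label $k$. Replacing the $y$th test by $x_i\le2y$ changes the label of $(2y,\dots,2y)+e_i$ and of no other point. On $f_0$, a learner must query this point with probability at least $1/3$, or else it would output $f_0$ on the modified list with probability more than $1/3$. So it makes at least $d(k-1)/3$ queries in expectation. The larger of the two bounds is $\Omega(k(d+\log(n/k)))$. \qed

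\section*{AI Disclosure}

This note, including its proofs, was written by an AI system.

\end{document}
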